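\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{H\"older regularity and exclusion of new dead cores in a degenerate
chemotaxis system by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
This note concerns bounded weak solutions of the no-flux problem for
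\[
u_t=\nabla\cdot\big(D(u)\nabla u-uS(u)\nabla v\big)+f(u,v),\qquad
v_t=\Delta v+g(u,v),
\]
where $D$ has a degeneracy of porous medium type and $f\ge0$. A theorem of Black
states that $u$ is H\"older continuous, that $v$ is classical, and that positivity
of $u$ on the parabolic boundary of an interior cylinder extends to the whole
cylinder. We give a short proof of all three assertions. It applies one convexity
inequality to three truncations of the solution and quotes only classical linear
estimates. It needs no regularity theorem for degenerate equations, no smoothness
of $u$ in $\{u>0\}$ and no comparison principle.
\end{abstract}

\section{Introduction}

Colonies of motile bacteria can split into crowded and empty regions (\cite{BB}).
Chemotaxis models with degenerate diffusion are able to describe empty regions,
known as \emph{dead cores}, and in such models taxis can make the occupied region
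shrink (\cite{Fischer,XJMY}). One may then ask whether a dead core can also open up
in the midst of the population. Black ruled this out for classical solutions of a
consumption model with positive initial data in \cite{BlackAML}, and for bounded
weak solutions with compactly supported initial density in \cite{Black}. Our aim is
a simpler proof of the latter result.

Let $\Omega\subset\R^N$ be a bounded domain with smooth boundary, let
$T_0\in(0,\infty]$, and consider
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\nabla\cdot\big(D(u)\nabla u-uS(u)\nabla v\big)+f(u,v)
  &\text{in }\Omega\times(0,T_0),\\
v_t=\Delta v+g(u,v)&\text{in }\Omega\times(0,T_0),\\
\big(D(u)\nabla u-uS(u)\nabla v\big)\cdot\nu=\nabla v\cdot\nu=0
  &\text{on }\partial\Omega\times(0,T_0),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
For some $\beta\in(0,1)$, the data are to satisfy
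\begin{equation}\label{data}
0\le u_0\in W^{1,\infty}(\Omega),\qquad 0\le v_0\in C^{2+\beta}(\bO),\qquad
\partial_\nu v_0=0\ \text{on }\partial\Omega.
\end{equation}
We take $D\in C^0([0,\infty))\cap C^1((0,\infty))$ such that, for some $m>1$ and
$d,s_0,C_D>0$,
\begin{equation}\label{D}
\begin{gathered}
D(0)=0,\qquad D'\ge0\ \text{ on }(0,\infty),\\
D(s)\ge ds^{m-1}\quad\text{and}\quad sD'(s)\le C_DD(s)\quad\text{for }s\in(0,s_0],
\end{gathered}
\end{equation}
and we require
\begin{equation}\label{Sfg}
S\in C^0([0,\infty)),\qquad 0\le f\in C^0([0,\infty)^2),\qquad
g\in C^1([0,\infty)^2).
\end{equation}

\medskip\noindent\textbf{Main results.}
We work with the bounded members of the solution class in
\cite[Definition 1.1]{Black}.

\begin{definition}\label{def}
Let $\Phi(s):=\int_0^sD(\sigma)\dd\sigma$. A bounded weak solution of \eqref{sys}
consists of nonnegative $u,v\in L^\infty(\Omega\times(0,T_0))$ with
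$\Phi(u),v\in L^1_{loc}([0,T_0);W^{1,1}(\Omega))$ such that
\begin{align}
-\iint u\varphi_t-\int_\Omega u_0\varphi(\cdot,0)
&=-\iint\big(\nabla\Phi(u)-uS(u)\nabla v\big)\cdot\nabla\varphi
  +\iint f(u,v)\varphi,\label{weaku}\\
-\iint v\varphi_t-\int_\Omega v_0\varphi(\cdot,0)
&=-\iint\nabla v\cdot\nabla\varphi+\iint g(u,v)\varphi\label{weakv}
\end{align}
for all $\varphi\in C_0^\infty(\bO\times[0,T_0))$, the double integrals being taken
over $\Omega\times(0,T_0)$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{data}--\eqref{Sfg} and let $(u,v)$ be a bounded weak solution of
\eqref{sys}. After modification on a null set, for every $T\in(0,T_0)$ there is
$\theta\in(0,1)$ with
\begin{equation}\label{reg}
u\in C^{\theta,\frac\theta2}(\bO\times[0,T])\qquad\text{and}\qquad
v\in C^{2+\theta,1+\frac\theta2}(\bO\times[0,T]).
\end{equation}
If, moreover, $\omega$ is an open set with $\overline\omega\subset\Omega$, if
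$u_0>0$ in $\overline\omega$ and if $u>0$ on $\partial\omega\times(0,T)$, then
\[
u>0\quad\text{in }\overline\omega\times[0,T).
\]
\end{theorem}

This contains the main result \cite[Theorem 1.2]{Black}. That result has further
hypotheses which we do not use, among them smoothness of $\partial\omega$,
$C^2$-regularity of $D$ and $S$, and $u,v\in C^0([0,T_0);L^2(\Omega))$. When the
last one holds, our modification leaves every time slice unchanged as an element of
$L^2(\Omega)$. Not having to verify it makes the application to the standard
consumption model immediate.

\begin{corollary}\label{cor}
Let $m>1$ and assume \eqref{data}. Every bounded global weak solution of the no-flux
problem for
\begin{equation}\label{proto}
u_t=\Delta u^m-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-uv
\end{equation}
has the properties stated in Theorem~\ref{main} for all $T>0$.
\end{corollary}

\medskip\noindent\textbf{Details on the approach.}
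In \cite{Black}, H\"older continuity of $u$ is taken from the separate paper
\cite{BlackH}, which develops an interior and a boundary theory for degenerate
drift-diffusion equations, and that of $v$ is taken from \cite{PV}. Schauder theory
is then applied to $v$, and again to $u$ in $\{u>0\}$. Finally, $u$ is compared with
$\delta e^{-Lt}$ up to the time of a hypothetical first zero.

We keep Black's barrier $\delta e^{-Lt}$ and the Schauder estimate for $v$. The
nonlinear steps are replaced by three uses of the convexity inequality in
Lemma~\ref{lem:chain}. The first two give a single oscillation lemma
(Lemma~\ref{lem:osc}), which applies both near to and away from the degeneracy. It
also covers $t=0$ and $\partial\Omega$, because we continue $u$ by $u_0$ to negative
times and reflect it across the boundary. The third use gives positivity directly in
the weak formulation. A reader who prefers to quote \cite{BlackH} may skip
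Lemmas~\ref{lem:osc}--\ref{lem:u}. The square integrability of $\nabla\Phi(u)$ shown
in Lemma~\ref{lem:energy} is needed on either route, since it is part of the solution
concept in \cite{BlackH} but not of Definition~\ref{def}.

The individual devices are known. De Giorgi's iteration, combined with two
alternatives in intrinsically scaled cylinders, is the method of DiBenedetto and
Friedman (\cite{DF,DiB}), and $\Phi(u)$ serves as the unknown in \cite{HZ,BlackH}.
Weak Harnack inequalities have been applied to truncated solutions of degenerate
equations by Ziemer \cite{Ziemer} and, in non-divergence form, by Chang-Lara and
Santos \cite{CLS}. Lemma~\ref{lem:chain} is one half of the chain rule of Alt and
Luckhaus \cite{AL}. For the time mollifier in Lemma~\ref{lem:energy} see \cite{KL}.
The positivity argument is an instance of Stampacchia's truncation method.

\section{Regularity and positivity follow from one convexity inequality}

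Write $Q_r:=B_r(0)\times(-r^2,0)$. We call a measurable symmetric matrix field
\emph{$K$-elliptic} if its eigenvalues lie in $[\frac1K,K]$. Differential equations
and inequalities in open sets are understood in the sense of distributions. We quote
three classical facts.

\begin{itemize}
\item[(S)] \emph{Sobolev inequality} (\cite[Proposition I.3.1]{DiB}). If
$z\in L^\infty((-4,0);L^2(B_2))\cap L^2((-4,0);W_0^{1,2}(B_2))$, then
\[
\iint_{Q_2}|z|^{2+\frac4N}\le
C(N)\Big(\esssup_t\int_{B_2}z^2\Big)^{\frac2N}\iint_{Q_2}|\nabla z|^2.
\]
\item[(W)] \emph{Linear weak Harnack inequality} (\cite{Moser,Trudinger}, see also
\cite[Chapter VI]{Lieberman}). Let $\sigma\in(0,\frac12)$, let $a$ be
$\Lambda$-elliptic, and let $F_0,b_0$ be bounded. If $0\le Y\in L^\infty(Q_2)$,
$\nabla Y\in L^2(Q_2)$ and $Y_t\ge\nabla\cdot(a\nabla Y+F_0)+b_0$ in $Q_2$, then
\[
\int_{-1}^{-2\sigma}\!\!\int_{B_1}Y\le C(N,\Lambda,\sigma)
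\Big(\essinf_{B_1\times(-\sigma,0)}Y+\|F_0\|_\infty+\|b_0\|_\infty\Big).
\]
\item[(H)] \emph{Heat equation} (\cite[\S IV.9, Lemma II.3.3, Theorem IV.5.3]{LSU}).
For $v_0$ as in \eqref{data} and $b\in L^\infty(\Omega\times(0,T))$, the problem
$z_t=\Delta z+b$, $\partial_\nu z=0$, $z(\cdot,0)=v_0$ has a solution which lies in
$W^{2,1}_p(\Omega\times(0,T))$ for all $p<\infty$. Both $z$ and $\nabla z$ are
H\"older continuous in $\bO\times[0,T]$. If
$b\in C^{\theta,\frac\theta2}(\bO\times[0,T])$ with $0<\theta\le\beta$, then
$z\in C^{2+\theta,1+\frac\theta2}(\bO\times[0,T])$.
\end{itemize}

From now on $(u,v)$ is as in Theorem~\ref{main} and $T\in(0,T_0)$ is arbitrary. Let
$(e_i)\subset C^\infty(\bO)$ be an orthonormal basis of $L^2(\Omega)$ with
$(1-\Delta)e_i=\lambda_ie_i$ and $\partial_\nu e_i=0$. We write
$z_i:=\int_\Omega ze_i$, so that $\|z\|_{W^{1,2}(\Omega)}^2=\sum_i\lambda_iz_i^2$.
The signal is dealt with by (H).

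\begin{lemma}\label{lem:v}
The function $\nabla v$ is bounded in $\Omega\times(0,T)$. If $u$ is H\"older
continuous in $\bO\times[0,T]$, then \eqref{reg} holds for some $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $z$ be given by (H) for $b=g(u,v)$. Test functions $\chi(t)e_i(x)$ in
\eqref{weakv} show that $c=(v-z)_i$ solves $c'=(1-\lambda_i)c$ with $c(0)=0$. Hence
$v=z$, so $v$ and $\nabla v$ are H\"older continuous. If $u$ is H\"older continuous
as well, then so is $b$, and the last part of (H) applies.
\end{proof}

Before using truncations as test functions, we check that the solution has finite
energy.

\begin{lemma}\label{lem:energy}
The function $w:=\Phi(u)$ belongs to $L^2((0,T);W^{1,2}(\Omega))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:v} and the Riesz representation theorem there is
$q\in L^\infty((0,T);W^{1,2}(\Omega))$ with
\[
(q,\phi)_{W^{1,2}(\Omega)}=\int_\Omega\big(w+f(u,v)\big)\phi
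+\int_\Omega uS(u)\nabla v\cdot\nabla\phi
\qquad\text{for }\phi\in W^{1,2}(\Omega)\text{ and a.e. }t.
\]
With $y:=w-q$, identity \eqref{weaku} gives $u_i'=-\lambda_iy_i$ and
$u_i(0)=(u_0)_i$. For $\eps>0$ define $U\ge0$ and $Y$ by
\[
\eps U_t+U=u,\quad U(0)=u_0,\qquad\qquad \eps Y_t+Y=y,\quad Y(0)=0.
\]
Then $U_i'=-\lambda_iY_i$, as both sides solve $\eps c'+c=u_i'$ with $c(0)=0$. Let
$\Theta(s):=\int_0^s\Phi\ge0$. Since $U_t$ has the sign of $u-U$, we have
$\Theta(U)_t=\Phi(U)U_t\le wU_t$. Parseval's identity therefore yields
\[
\int_\Omega\Theta(u_0)\ge-\int_0^T\!\!\int_\Omega wU_t
=\sum_i\lambda_i\int_0^TY_i\,(Y_i+\eps Y_i'+q_i)
\ge\frac12\sum_i\lambda_i\int_0^T(Y_i^2-q_i^2).
\]
As $\eps\to0$ we have $Y_i\to y_i$ in $L^2(0,T)$, so
$\sum_i\lambda_i\int_0^Ty_i^2<\infty$ by Fatou's lemma. The claim follows from
$w=y+q$.
\end{proof}

The remaining estimates for $u$ all come from the following inequality.

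\begin{lemma}\label{lem:chain}
Let $O\subset\R^{N+1}$ be open and $I$ a compact interval. Let $z\colon O\to I$ solve
$z_t=\nabla\cdot J+b$ with $J,b\in L^2(O)$. If $H\in C^1(I)$ is convex and
$y:=H'(z)$ satisfies $\nabla y\in L^2(O)$, then
\[
-\iint H(z)\varphi_t+\iint J\cdot\nabla(y\varphi)\le\iint by\varphi
\qquad\text{for all }0\le\varphi\in C_0^\infty(O).
\]
\end{lemma}

\begin{proof}
Let $J_\eps,b_\eps$ be the averages of $J,b$ over $(t-\eps,t)$, and let
$\partial^\eps z:=\frac1\eps(z(t)-z(t-\eps))$. For small $\eps$ we have
$\partial^\eps z=\nabla\cdot J_\eps+b_\eps$ near the support of $\varphi$, and by
density this identity may be tested with $y\varphi$. Convexity gives
$\partial^\eps H(z)\le y\,\partial^\eps z$. Move the difference quotient from $H(z)$
to $\varphi$ and let $\eps\to0$.
\end{proof}

We first apply it to a normalized equation, in which $\psi'$ may be unbounded near
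zero.

\begin{lemma}\label{lem:osc}
For each $K\ge1$ there is $\eta=\eta(N,K)\in(0,\frac14]$ with the following property.
Let $\psi\in C^0([0,1])\cap C^1((0,1])$ be concave with $\psi(0)=0$, $\psi(1)\le K$
and $\psi'\ge1$. Let $A$ be $K$-elliptic and $|F|\le\eta$. If
$w\colon Q_2\to[0,1]$ satisfies $\nabla w\in L^2(Q_2)$ and
\[
\psi(w)_t=\nabla\cdot(A\nabla w+F)\quad\text{in }Q_2,
\]
then $w\ge\eta$ a.e.\ in $Q_\eta$, or $w\le1-\eta$ a.e.\ in $Q_\eta$.
\end{lemma}

\begin{proof}
Let $h$ be Lipschitz and nondecreasing on $[0,1]$, and let $G$ be a primitive of
$h\psi'$. Then $H:=G\circ\psi^{-1}$ is convex with $H'(\psi(w))=h(w)$, so
Lemma~\ref{lem:chain} gives
\begin{equation}\label{test}
-\iint G(w)\varphi_t+\iint(A\nabla w+F)\cdot\nabla\big(h(w)\varphi\big)\le0
\qquad\text{for }0\le\varphi\in C_0^\infty(Q_2).
\end{equation}
For $j\ge0$ put $\ell_j:=\frac14+2^{-j-2}$ and $a_j:=|\{w<\ell_j\}\cap Q_{2\ell_j}|$.
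The constants $C_1,C_2,C_3>1$ and $\kappa>0$ below depend only on $N$ and $K$.

\smallskip
\emph{Case 1: $a_0\le\kappa$, with $\kappa$ to be chosen.} Take
$h(s)=-(\ell_j-s)_+$ and $G(s)=-\int_s^1h\psi'$, and set $y:=(\ell_j-w)_+$. From
$\psi'\ge1$ and $\psi(1)\le K$ we get
\[
\tfrac12y^2\le G(w)\le K\one_{\{y>0\}}.
\]
Choose a smooth $\zeta\colon Q_2\to[0,1]$ which equals $1$ in $Q_{2\ell_{j+1}}$,
vanishes outside $Q_{2\ell_j}$, and satisfies $|\nabla\zeta|^2+|\zeta_t|\le C(N)4^j$.
Letting $\varphi$ approximate $\zeta^2\one_{\{t<\tau\}}$ in \eqref{test}, we find for
a.e.\ $\tau\in(-4,0)$ that
\[
\frac12\int_{B_2}(y\zeta)^2(\cdot,\tau)
+\int_{-4}^\tau\!\int_{B_2}(A\nabla y-F)\cdot\nabla(y\zeta^2)
\le2K\iint_{\{y>0\}}\zeta|\zeta_t|.
\]
Here $y\le1$, $|F|\le1$, and all integrands vanish a.e.\ outside
$\{y>0\}\cap Q_{2\ell_j}$. Thus, by Young's inequality,
\[
\esssup_t\int_{B_2}(y\zeta)^2+\iint_{Q_2}|\nabla(y\zeta)|^2\le C_14^ja_j.
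\]
Since $y\zeta\ge2^{-j-3}$ on a set of measure $a_{j+1}$, (S) gives
$a_{j+1}\le C_2^{j+1}a_j^{1+2/N}$. With $\kappa:=C_2^{-N/2-N^2/4}$, induction shows
$a_j\le\kappa C_2^{-jN/2}\to0$. Hence $w\ge\frac14$ a.e.\ in $Q_{1/2}$.

\smallskip
\emph{Case 2: $a_0>\kappa$.} Take $h(s)=(s-\frac12)_+$ and again
$G(s)=-\int_s^1h\psi'$, and set $Y:=-G(w)$. On $[\frac12,1]$ concavity gives
$1\le\psi'(s)\le\psi(s)/s\le2K$. Therefore
\[
0\le Y\le K(1-w),\qquad Y\ge\tfrac18\ \text{ on }\{w<\tfrac12\},
\]
and $h(w)A\nabla w=-a\nabla Y$ with the $2K^2$-elliptic matrix
$a:=A/\psi'(\max\{w,\frac12\})$. Since $0\le h'\le1$ and
$(A\nabla w+F)\cdot\nabla w\ge-K\eta^2$, \eqref{test} implies
\[
Y_t\ge\nabla\cdot\big(a\nabla Y-h(w)F\big)-K\eta^2\quad\text{in }Q_2.
\]
Fix $\sigma=\sigma(N,K)\in(0,\frac12)$ with $4\sigma|B_1|\le\kappa$. Then
$w<\frac12$ on a subset of $B_1\times(-1,-2\sigma)$ of measure at least
$\frac\kappa2$, and (W) yields
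\[
\frac\kappa{16}\le C_3\Big(\essinf_{B_1\times(-\sigma,0)}(1-w)+\eta\Big).
\]
With $\eta:=\min\{\frac14,\sigma,\frac{\kappa}{32C_3}\}$ we obtain $1-w\ge\eta$
a.e.\ in $Q_\eta$.
\end{proof}

By \eqref{D}, $\Phi$ is a convex bijection of $[0,\infty)$. Its inverse
$\Psi:=\Phi^{-1}$ is thus concave, and it is $C^1$ on $(0,\infty)$. For each $M>0$
there is $K\ge1$ such that
\begin{equation}\label{Psi}
\Psi'(s)\le\frac{\Psi(s)}s\le K\Psi'(s)\qquad\text{and}\qquad
\Psi(s)\le Ks^{1/m}\qquad\text{for }s\in(0,M].
\end{equation}
Indeed, the first inequality is concavity. The other two follow near zero from
$sD(s)\le(1+C_D)\Phi(s)$ and $\Phi(s)\ge\frac dms^m$, which we get by integrating
$(sD)'\le(1+C_D)D$ and $D\ge ds^{m-1}$. Away from zero they hold by continuity. These
bounds allow us to iterate Lemma~\ref{lem:osc}.

\begin{lemma}\label{lem:int}
Let $O\subset\R^{N+1}$ be open, let $A$ be $K$-elliptic for some $K\ge1$, and let $F$
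be bounded. If $w\colon O\to[0,M]$ satisfies $\nabla w\in L^2(O)$ and
$\Psi(w)_t=\nabla\cdot(A\nabla w+F)$, then $w$ and $\Psi(w)$ have locally H\"older
continuous representatives.
\end{lemma}

\begin{proof}
Enlarge $K$ so that \eqref{Psi} holds, take $\eta$ from Lemma~\ref{lem:osc}, and set
\[
Q(r,\mu):=B_r\times(-\Psi'(\mu)r^2,0),\qquad \delta_n:=(1-\eta)^nM,\qquad
r_n:=\Big(\frac\eta{3K}\Big)^nr_0.
\]
Move a given point of $O$ to the origin. Choose $r_0>0$, locally uniformly with
respect to this point, such that $Q(2r_0,M)\subset O$ and
$r_0\|F\|_\infty\le\eta M$. We construct $\mu_n\in[\delta_n,M]$ with
\begin{equation}\label{ind}
\mu_n-\delta_n\le w\le\mu_n\quad\text{a.e.\ in }Q(2r_n,\mu_n),
\end{equation}
starting from $\mu_0:=M$. Given \eqref{ind}, drop the index $n$ and define
\[
\tilde w(x,t):=\frac{w(rx,\Psi'(\mu)r^2t)-\mu+\delta}{\delta},\qquad
\psi(s):=\frac{\Psi(\mu-\delta+\delta s)-\Psi(\mu-\delta)}{\delta\Psi'(\mu)}.
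\]
Then $\psi(\tilde w)_t=\nabla\cdot(A\nabla\tilde w+\frac r\delta F)$ in $Q_2$, with
$A$ and $F$ evaluated at the rescaled point, and $\frac r\delta|F|\le\eta$. Concavity
and \eqref{Psi} give $\psi'\ge1$ and
$\psi(1)\le\frac{\Psi(\mu)}{\mu\Psi'(\mu)}\le K$. By Lemma~\ref{lem:osc},
\[
\mu_{n+1}-\delta_{n+1}\le w\le\mu_{n+1}\quad\text{a.e.\ in }Q(\eta r_n,\mu_n)
\]
holds with $\mu_{n+1}:=\mu_n$ or with $\mu_{n+1}:=\mu_n-\eta\delta_n$. In both cases
$\mu_{n+1}\ge\delta_{n+1}$ and $\frac12\mu_n\le\mu_{n+1}\le\mu_n$. So \eqref{Psi}
gives $\Psi'(\mu_{n+1})\le2\Psi(\mu_n)/\mu_n\le2K\Psi'(\mu_n)$. Hence
$Q(2r_{n+1},\mu_{n+1})\subset Q(\eta r_n,\mu_n)$, which completes the induction.

As $\Psi'$ is nonincreasing, \eqref{ind} bounds the essential oscillation of $w$ in
$Q(r_n,M)$ by $\delta_n=M(r_n/r_0)^\alpha$, where
$\alpha:=\ln(1-\eta)/\ln\frac\eta{3K}\in(0,1)$. Any two nearby Lebesgue points of $w$
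lie in a translate of $Q(r_n,M)$ with $r_n$ comparable to their parabolic distance.
This proves the claim for $w$. The claim for $\Psi(w)$ follows because
$|\Psi(s)-\Psi(s')|\le\Psi(|s-s'|)\le K|s-s'|^{1/m}$ on $[0,M]$.
\end{proof}

Initial and lateral boundary points can be turned into interior points.

\begin{lemma}\label{lem:u}
The function $u$ has a representative which is H\"older continuous in
$\bO\times[0,T]$ and satisfies $u(\cdot,0)=u_0$.
\end{lemma}

\begin{proof}
For $t>0$ put $F:=-uS(u)\nabla v$ and $b:=f(u,v)$. For $t<0$ put $u:=u_0$,
$F:=-\nabla\Phi(u_0)$ and $b:=0$. By \eqref{data} and Lemmas~\ref{lem:v} and
\ref{lem:energy}, $F$ and $b$ are bounded in $\Omega\times(-1,T)$, and
$w:=\Phi(u)\in L^2((-1,T);W^{1,2}(\Omega))$. Identity \eqref{weaku} becomes
\begin{equation}\label{ext}
\int_{-1}^T\!\int_\Omega
\Big(\Psi(w)\varphi_t-(\nabla w+F)\cdot\nabla\varphi+b\varphi\Big)=0
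\qquad\text{for all }\varphi\in C_0^\infty(\bO\times(-1,T)).
\end{equation}
Move a given point of $\bO$ to the origin, and let $E$ be a small open cube centered
there. For an interior point let $P(\xi):=\xi$. For a boundary point, rotate the
coordinates so that $\Omega$ is locally $\{x_N>\gamma(x')\}$ with smooth $\gamma$,
and let $P(\xi):=(\xi',\gamma(\xi')+|\xi_N|)$. The Jacobian matrix $P'$ is bounded
and $|\det P'|=1$. The function $\hat w:=w\circ P$ has a square integrable gradient
in $E\times(-1,T)$, since even reflection preserves $W^{1,2}$. It solves
\[
\Psi(\hat w)_t=\nabla\cdot\big(A\nabla\hat w+(P')^{-1}F\circ P\big)+b\circ P,
\qquad A:=(P')^{-1}(P')^{-\top}.
\]
To see this in the boundary case, let $\varphi\in C_0^\infty(E\times(-1,T))$. Insert
the two functions $\varphi(x',\pm(x_N-\gamma(x')),t)$ in \eqref{ext}, change
variables to $E\cap\{\pm\xi_N>0\}$, and add the results.

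The term $b\circ P$ is the $\xi_1$-derivative of a bounded function, so it can be
absorbed in the divergence. Lemma~\ref{lem:int} now shows that $u$ is locally
H\"older continuous in $\bO\times(-1,T)$. This suffices because $T<T_0$ was arbitrary
and $u=u_0$ for $t<0$.
\end{proof}

With $u$ continuous and $\Delta v$ bounded, a third truncation gives positivity.

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Lemmas~\ref{lem:u} and \ref{lem:v} give \eqref{reg}. Fix $\tau\in(0,T)$. The
continuous function $u$ is positive on the compact set
$\Sigma:=(\overline\omega\times\{0\})\cup(\partial\omega\times[0,\tau])$. Choose
$0<\delta<\min_\Sigma u$ and put
\[
L:=\max_{[0,\delta]}|S|\cdot\|\Delta v\|_{L^\infty(\Omega\times(0,T))},\qquad
k(t):=\delta e^{-Lt},\qquad c:=\tfrac12k(\tau).
\]
In $\omega\times(0,\tau)$ consider
\[
z:=k-u,\qquad H(s):=\int_0^s\min\{\sigma_+,c\}\dd\sigma,\qquad
y:=H'(z)=\min\{(k-u)_+,c\}.
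\]
Both $y$ and $H(z)$ vanish near $\Sigma$. As $k\ge2c$, the function $y$ does not
change if $u$ is replaced by $\max\{u,c\}$, which is a Lipschitz function of
$\Phi(u)$. Hence, by Lemma~\ref{lem:energy},
\[
\nabla y=-\one_{\{k-c<u<k\}}\frac{\nabla\Phi(u)}{D(u)}\in L^2(\omega\times(0,\tau)).
\]
In particular $\nabla\Phi(u)\cdot\nabla y\le0$. Moreover, $u=k-y$ wherever
$\nabla y\ne0$, so that
\[
uS(u)\nabla y=\nabla R\quad\text{for}\quad R:=\int_{k-y}^ksS(s)\dd s,
\qquad\text{and}\qquad |R\,\Delta v|\le Lky.
\]
Apply Lemma~\ref{lem:chain} with $J=uS(u)\nabla v-\nabla\Phi(u)$ and $b=k'-f(u,v)$,
using test functions which depend only on $t$ on the support of $y$. Since $f\ge0$
and $R$ vanishes near $\partial\omega$, we obtain, in distributions on $(0,\tau)$,
\[
\frac{\mathrm d}{\mathrm dt}\int_\omega H(z)
\le-\int_\omega\nabla R\cdot\nabla v+k'\int_\omega y
=\int_\omega\big(R\,\Delta v-Lky\big)\le0.
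\]
The function $t\mapsto\int_\omega H(z)$ is continuous, nonnegative and zero at $t=0$,
so it vanishes identically. Thus $u\ge k>0$ in $\overline\omega\times[0,\tau]$, and
$\tau<T$ was arbitrary.
\end{proof}

\section{Dead cores in the porous medium consumption model}

It remains to specialize the coefficients.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
System \eqref{proto} corresponds to $D(s)=ms^{m-1}$, $S\equiv1$, $f\equiv0$ and
$g(u,v)=-uv$. These satisfy \eqref{Sfg}, and \eqref{D} holds with $d=m$, $s_0=1$ and
$C_D=m-1$. Apply Theorem~\ref{main} with $T_0=\infty$.
\end{proof}

For convex domains in dimensions two and three, the known results on the existence of
bounded global weak solutions to \eqref{proto} are collected in
\cite[Lemma 3.1]{Black}, and we do not reprove them. Together with
Corollary~\ref{cor} they give \cite[Theorem 1.3]{Black}, without the additional
estimates for continuity in time in \cite[Lemmas 3.2--3.4]{Black}.

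\end{document}
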